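\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mon}{\operatorname{Mon}^2}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\div}{\operatorname{div}}

\title[Lagrangian fibrations on Nikulin-type orbifolds]{A short proof of the classification of lagrangian fibrations on Nikulin-type orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove Nanni's theorem that lagrangian fibrations on Nikulin-type orbifolds form two deformation families. One prime exceptional divisor and Eichler's criterion replace the classification of monodromy orbits used in the original proof.
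\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

If an irreducible holomorphic symplectic manifold carries a lagrangian fibration, then an ample class on the base pulls back to a nef class which is isotropic for the Beauville--Bogomolov--Fujiki form. The SYZ conjecture asks for the converse; for manifolds, proofs have recently been announced in \cite{EM,OpenAI}. A separate question is how many deformation families of fibrations occur in a given deformation type. Following Markman \cite{MarkmanLag}, one approaches it by counting monodromy orbits of isotropic classes.

Both questions make sense for singular symplectic varieties. We consider the following ones.

\begin{defin}
Let $\sigma$ be a symplectic involution of a fourfold $X$ of $K3^{[2]}$-type; it fixes a K3 surface and $28$ further points. The blow-up of $X/\sigma$ along the image of this surface is a \textnormal{Nikulin orbifold}. An irreducible symplectic orbifold is \textnormal{of Nikulin type} if it can be deformed to a Nikulin orbifold.
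\end{defin}

These orbifolds are $\Q$-factorial and terminal. Their fibrations were classified by Nanni \cite{NanniLag}, and our aim is a simpler proof of that result.

\begin{thm}[Theorem \ref{thm:main}]
Lagrangian fibrations on Nikulin-type orbifolds form exactly two deformation families. They are represented by the fibrations induced on a Nikulin orbifold by
\begin{itemize}
\item a lagrangian fibration of a $K3^{[2]}$-type fourfold which is invariant under a symplectic involution;
\item one which is anti-invariant, meaning that the involution acts non-trivially on the base.
\end{itemize}
\end{thm}

The difficulty specific to Nikulin-type orbifolds is to show that there are only two monodromy orbits of primitive isotropic classes. In \cite{NanniLag} this is deduced from a theorem of Menet and Rie\ss\ \cite[Theorem 6.15]{MR}, part of their determination of the wall divisors, which puts every primitive vector in one of nine normal forms. Three of these forms can be isotropic, and two of the three are then identified by a reflection, which is a monodromy operator by \cite{BMM}. One could start instead from the maximality of the monodromy group. Its known proofs, however, either construct a set of reflections and show that it generates the whole group \cite{BMM}, or return to the nine normal forms \cite{NanniMon}.

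We assume neither the normal forms nor maximality. Our observation is that the invariant fibration itself supplies the monodromy that does not come from the smooth fourfold. Over a conic in its base lies a prime divisor $D$ with $D^2=-2$ and $(D,\Sigma)=2$, where $\Sigma$ is the exceptional divisor of the blow-up. Eichler transvections are additive in their parameter, so the reflection in $D$ and the stabiliser of $\Sigma$ generate all the transvections needed for Eichler's criterion. The criterion then gives maximality and the two orbits in a few lines each. Both model fibrations are found on a single orbifold, built from a Kummer surface, where each is identified by one intersection number.

The idea of reducing to the stabiliser of $\Sigma$ and Lemma \ref{lem:stabiliser} are taken from \cite{NanniMon}; we include a proof of the lemma. The rescaled lattice in Lemma \ref{lem:orbits} is the even part of a lattice introduced in \cite{MR}. Eichler's criterion has been applied to other monodromy groups, for instance in \cite{MoRa}. Like the original proof, ours relies on Menet's computation of the lattice \cite{Menet}, on the descent of equivariant monodromy operators (Theorem \ref{thm:descent}), and on the general deformation theory of fibrations (Theorem \ref{thm:deformation}). We also use the general fact that prime exceptional divisors give monodromy reflections (Theorem \ref{thm:reflection}).

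\subsection{Notation}
For a lattice $L$, we write $L^*$ for the dual and $L(n)$ for $L$ with its form scaled by $n$. The group $O^+(L)$ consists of the isometries preserving the orientation of maximal positive definite subspaces. The divisibility $\div v>0$ of a non-zero $v\in L$ is defined by $(v,L)=(\div v)\Z$. The hyperbolic plane is $U$, and $E:=E_8(-1)$. Divisors and their classes get the same name.

Let $S$ be a K3 surface with a symplectic involution $\sigma$, and write $\sigma$ also for the induced involution of $X:=S^{[2]}$. Its fixed surface is the closure of the set of pairs $\{x,\sigma x\}$. Let
\[
X\xrightarrow{\ \pi\ }X/\sigma\xleftarrow{\ \beta\ }Y
\]
be the quotient map and the blow-up, and let $\Sigma\subset Y$ be the exceptional divisor. Symplectic involutions of $K3^{[2]}$-type fourfolds form one deformation family \cite{Mongardi,NikulinAut}, so every Nikulin-type orbifold is deformation equivalent to $Y$.

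We have $H^2(X,\Z)=H^2(S,\Z)\oplus\Z\delta=U^3\oplus E\oplus E\oplus\Z\delta$, where $\sigma^*$ swaps the two copies of $E$, $\delta^2=-2$, and $2\delta$ is the divisor $\Delta$ of non-reduced subschemes. The transfer $\pi_*$ satisfies $\pi_*\pi^*=2$ and $\pi_*\sigma^*=\pi_*$. Put $\eta:=\beta^*\pi_*$. By \cite{Menet} (see also \cite[Section 2.2]{NanniMon}) there is an orthogonal decomposition
\[
\Lambda:=H^2(Y,\Z)=M\oplus\Z\gamma_1\oplus\Z\gamma_2,\qquad M=U(2)^3\oplus E,\qquad \gamma_1^2=\gamma_2^2=-2,
\]
in which, with $\delta_Y:=\gamma_1+\gamma_2$,
\[
\Sigma=\gamma_1-\gamma_2,\qquad \eta(u,x,y,n\delta)=(u,\,x+y,\,n\delta_Y).
\]
These formulas show that $\eta$ maps $H^2(S,\Z)$ onto $M$ and $H^2(X,\Z)$ onto $\Sigma^\perp=M\oplus\Z\delta_Y$. They also show that
\begin{equation}\label{eq:invariant}
(\eta z,\Lambda)\subset2\Z\quad\text{and}\quad(\eta z,\eta z')=2(z,z')\qquad\text{if }\sigma^*z=z,\ z'\in H^2(X,\Z).
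\end{equation}

\section{Preliminaries}

\subsection{Examples of fibrations}\label{sec:examples}
Let $\psi$ be a lagrangian fibration from a $K3^{[2]}$-type fourfold to $\PP^2$, and suppose that a symplectic involution $\sigma$ satisfies $\psi\sigma=\sigma'\psi$ for an automorphism $\sigma'$ of $\PP^2$. Then $\psi$ \emph{induces} a lagrangian fibration of the Nikulin orbifold over $\PP^2/\sigma'$. As in \cite{NanniLag}, we call $\psi$ \emph{invariant} if $\sigma'=\id$ and \emph{anti-invariant} otherwise. The induced fibration has base $\PP^2$ in the first case and $\PP(1,1,2)$ in the second.

From now on we fix the following choice of $(S,\sigma)$. Let $C$ be an elliptic curve and $\tau\in C$ a point of order two. Let $S$ be the Kummer surface of $C\times C$, and let $\sigma$ be induced by translation by $(0,\tau)$. The two projections give elliptic fibrations
\[
\varepsilon_1,\varepsilon_2\colon S\longrightarrow C/{\pm1}=\PP^1,
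\]
whose fibre classes $f_1,f_2$ are $\sigma$-invariant. The curves $C\times\{0\}$ and $\{0\}\times C$ give a section $s_1$ of $\varepsilon_1$ and a section $s_2$ of $\varepsilon_2$, and $\sigma(s_2)=s_2$.

Each $\varepsilon_i$ defines a lagrangian fibration $\psi_i\colon X\to\Sym^2\PP^1=\PP^2$ with $c_1(\psi_i^*\mathcal O(1))=f_i$. The involution acts trivially on the base of $\varepsilon_1$ and non-trivially on that of $\varepsilon_2$. So $\psi_1$ is invariant and $\psi_2$ is anti-invariant. They induce
\[
\phi_1\colon Y\longrightarrow\PP^2,\qquad\phi_2\colon Y\longrightarrow\PP(1,1,2).
\]

\subsection{Monodromy}
A \emph{parallel transport operator} is an isometry of second cohomology groups obtained by following a path in the base of a locally trivial family. Those from $Y$ to itself form the \emph{monodromy group} $\Mon(Y)\subset O^+(\Lambda)$. We use two sources of such operators.

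\begin{thm}\label{thm:descent}
If $h\in O^+(H^2(X,\Z))$ commutes with $\sigma^*$, then there is $g\in\Mon(Y)$ with $g\eta=\eta h$ and $g\Sigma=\Sigma$.
\end{thm}

Here $h$ is a monodromy operator of $X$ by \cite[Theorem 9.1, Lemma 9.2]{MarkmanSurvey}. It descends to $Y$ by \cite[Proposition 3.10, Corollary 6.4]{MR}, a statement about deformations of the smooth pair $(X,\sigma)$ which is independent of the classification of orbits.

\begin{thm}[{\cite[Theorem 3.10]{LMP}}]\label{thm:reflection}
On a projective primitive symplectic variety with $\Q$-factorial terminal singularities, the reflection $R_D\colon v\mapsto v-2\frac{(v,D)}{D^2}D$ in a prime divisor $D$ with $D^2<0$ is a monodromy operator.
\end{thm}

\subsection{Isotropic classes}
Let $Z$ be a Nikulin-type orbifold and $\phi\colon Z\to B$ a lagrangian fibration; the fibres are connected and $B$ is normal. Then $B$ is projective of Picard rank one \cite[Theorem 2.8]{KL}. By the \emph{class} of $\phi$ we mean the primitive vector $l_\phi\in H^2(Z,\Z)$ on the ray spanned by the pullback of an ample class. It is nef, and it is isotropic by the Fujiki relation. It determines $\phi$, because $\phi$ is the morphism defined by a sufficiently divisible power of the unique line bundle with class $l_\phi$.

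A \emph{family of lagrangian fibrations} is a locally trivial family $\mathcal Z\to T$ over a connected base, with a factorisation $\mathcal Z\to\mathcal B\to T$ such that $\mathcal B\to T$ is projective and every $\mathcal Z_t\to\mathcal B_t$ is a lagrangian fibration. Such families generate the relation of deformation equivalence. The next result of Onorati and R\'ios Ortiz, which extends work of Matsushita, holds more generally for $\Q$-factorial terminal primitive symplectic varieties.

\begin{thm}[{\cite[Theorems 3.2 and 3.3]{OR}}]\label{thm:deformation}
Let $\phi\colon Z\to B$ be a lagrangian fibration and $P\colon H^2(Z,\Z)\to H^2(Z',\Z)$ a parallel transport operator. If $P(l_\phi)$ is a nef $(1,1)$-class, then it is the class of a lagrangian fibration $Z'\to B$, and this fibration is deformation equivalent to $\phi$.
\end{thm}

Isotropic vectors also give isometries. Let $L$ be an even lattice, $e\in L$ isotropic and $a\in e^\perp$. The \emph{Eichler transvection}
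\[
t(e,a)\colon v\longmapsto v-(a,v)e+(e,v)a-\tfrac12a^2(e,v)e
\]
lies in $O^+(L)$, acts trivially on $L^*/L$, and fixes every vector orthogonal to $e$ and $a$. For $b\in e^\perp$ and $g\in O(L)$ one has
\begin{equation}\label{eq:transvections}
t(e,a+b)=t(e,a)\,t(e,b),\qquad g\,t(e,a)\,g^{-1}=t(ge,ga).
\end{equation}

\begin{thm}[Eichler's criterion, {\cite[Proposition 3.3(i)]{GHS}}]\label{thm:eichler}
Let $L$ be an even lattice containing two orthogonal hyperbolic planes $U_1,U_2$. Let $v,v'\in L$ be primitive vectors with the same square and with $v/\div v\equiv v'/\div v'\pmod L$. Then $v$ is sent to $v'$ by a product of transvections $t(e,a)$ with $e\in U_1$ isotropic and $a\in U_1^\perp$.
\end{thm}

\section{Classification of fibrations}

In Section \ref{sec:classes} we compute the classes of the two examples and find the divisor $D$. In Section \ref{sec:orbits} we use $D$ to determine the monodromy orbits of isotropic classes. The classification follows in Section \ref{sec:final}.

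\subsection{The two induced fibrations}\label{sec:classes}
Let $l_i$ be the class of $\phi_i$, and put $m:=\eta s_1\in M$.

\begin{lemma}\label{lem:classes}
We have $l_1=\frac12\eta f_1=c_1(\phi_1^*\mathcal O(1))\in M$ and $(l_1,m)=1$. Moreover $\div l_1=1$ and $\div l_2=2$.
\end{lemma}

\begin{proof}
If an ample class $H$ on the base of $\phi_i$ pulls back to $\mathcal O(d)$ on $\PP^2$, then $\pi_*\pi^*=2$ gives $2\phi_i^*H=d\,\eta f_i$. For $i=1$ we can take $d=1$. So $\frac12\eta f_1$ is integral, and by \eqref{eq:invariant} its product with $m$ is $(f_1,s_1)=1$. Hence it is primitive of divisibility $1$.

Since $f_2$ and $s_2$ are both invariant, \eqref{eq:invariant} shows that $\eta f_2$ and $\eta s_2$ have even divisibility and product $2$. Thus $\eta f_2$ is primitive of divisibility $2$, and it equals $l_2$.
\end{proof}

\begin{lemma}\label{lem:divisor}
There is a prime divisor $D\subset Y$ of class $l_1-\gamma_1$. In particular $D^2=-2$, $(D,\Sigma)=2$ and $(D,m)=1$.
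\end{lemma}

\begin{proof}
Let $Q\subset\Sym^2\PP^1$ be the conic of double points. If $t$ is a local coordinate on $\PP^1$, then $Q$ has local equation $(t_1-t_2)^2$. The divisor $\psi_1^{-1}(Q)$ has two components: $\Delta$, and the closure $G$ of the set of pairs of distinct points on a common smooth fibre of $\varepsilon_1$. Indeed, pairs on the finitely many singular fibres form a set of dimension $2$ only. So the components of $\phi_1^{-1}(Q)$ are $\Sigma$ and the strict transforms $\Delta_Y$ of $\pi(\Delta)$ and $D$ of $\pi(G)$. Since $\pi^*\pi(\Delta)=2\delta$ and $\Delta$ does not contain the fixed surface, $\Delta_Y$ has class $\eta\delta=\delta_Y$.

We compute the multiplicities in $\phi_1^*Q$. At a general point of $G$, the map $\pi$ is \'etale and $t_1-t_2$ is a reduced equation of $G$. So $D$ has multiplicity $2$.

Near a general point of $\Delta_Y$ or of $\Sigma$, the orbifold $Y$ is the blow-up of $\Sym^2V$ along the diagonal, where $V\subset S$ is a small open set with coordinates $(t,w)$ and $t$ is pulled back by $\varepsilon_1$. For $\Sigma$, use the chart $(x,y)\mapsto\{x,\sigma y\}$ of $X$: in it $\sigma$ swaps $x$ and $y$, and the equation of $Q$ is still $(t_1-t_2)^2$ because $\varepsilon_1\sigma=\varepsilon_1$. The functions
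\[
t_1+t_2,\qquad w_1+w_2,\qquad\frac{w_1-w_2}{t_1-t_2},\qquad(t_1-t_2)^2
\]
are coordinates at a general point of the exceptional divisor, which is cut out by the last one. So $\Delta_Y$ and $\Sigma$ have multiplicity $1$. Therefore $2l_1=2D+\delta_Y+\Sigma=2D+2\gamma_1$.
\end{proof}

\subsection{Monodromy orbits}\label{sec:orbits}
We first describe the operators that come from $X$.

\begin{lemma}[cf.\ \cite{NanniMon}]\label{lem:stabiliser}
Every $g\in O^+(\Lambda)$ with $g\Sigma=\Sigma$ lies in $\Mon(Y)$.
\end{lemma}

\begin{proof}
For $v\in\Sigma^\perp=U(2)^3\oplus E\oplus\Z\delta_Y$, let $\bar v\in E/2E$ be the reduction of its $E$-component. Then $\bar v=0$ exactly when $(v,\Sigma^\perp)\subset2\Z$, and $v^2/2\bmod 2$ is the value at $\bar v$ of the quadratic form $x^2/2\bmod2$ of $E/2E$. So $g$ induces an isometry of this quadratic space. Every such isometry lifts to some $k\in O(E)$ \cite[Ch.~VI, \S4, Exercise 1]{Bourbaki}.

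The map $z=(u,x,y,n\delta)\mapsto(\eta z,\,x-y)$ is an isometry
\[
H^2(X,\Z)(2)\ \cong\ \{(v,c)\in\Sigma^\perp\oplus E:\ \bar v=c\bmod 2E\},
\]
under which $\sigma^*$ becomes $(\id,-\id)$. Thus $h:=(g,k)$ is an isometry of $H^2(X,\Z)$ commuting with $\sigma^*$. It preserves the orientation because $g$ does and $E$ is negative definite. The monodromy operator given by Theorem \ref{thm:descent} agrees with $g$ on $\Sigma^\perp$ and on $\Sigma$, so it is $g$.
\end{proof}

To apply Eichler's criterion we need two hyperbolic planes. By Lemma \ref{lem:classes}, $U_2:=\Z l_1+\Z m\subset M$ is one. Its complement in $M$ is even of signature $(2,10)$, with discriminant group $(\Z/2)^6$. An even indefinite lattice contains a hyperbolic plane as soon as its rank exceeds the number of generators of its discriminant group by at least $3$ \cite[Corollary 1.13.5]{Nikulin}. So there is a hyperbolic plane $U_1\subset M$ orthogonal to $U_2$. It is orthogonal to $m$, $\Sigma$ and $D=l_1-\gamma_1$.

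The next statement was first proved in \cite{BMM}. The argument below is the main point of this note.

\begin{prop}\label{prop:monodromy}
$\Mon(Y)=O^+(\Lambda)$.
\end{prop}

\begin{proof}
Fix an isotropic $e\in U_1$. By \eqref{eq:transvections}, the set
\[
A:=\{a\in U_1^\perp:\ t(e,a)\in\Mon(Y)\}
\]
is a subgroup of $\Lambda$. It contains $U_1^\perp\cap\Sigma^\perp$ by Lemma \ref{lem:stabiliser}; in particular $m\in A$. The reflection $R_D$ is a monodromy operator by Theorem \ref{thm:reflection}, and it fixes $U_1$ pointwise, so it preserves $A$ by \eqref{eq:transvections}. Hence $D=R_D(m)-m\in A$. Since $(D,\Sigma)=2$ generates $(\Lambda,\Sigma)$, we get $A=U_1^\perp$. So all the transvections of $\Lambda$ appearing in Theorem \ref{thm:eichler} are monodromy operators.

Now let $g\in O^+(\Lambda)$. For $x=\mu+\frac12(a\gamma_1+b\gamma_2)\in\Lambda^*$ with $\mu\in M^*$, we have $\mu^2\in\Z$, so
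\[
x^2\equiv\tfrac12(a+b)\equiv(x,\Sigma/2)\pmod\Z.
\]
This property characterises $\Sigma/2$ in $\Lambda^*/\Lambda$, so $g\Sigma/2\equiv\Sigma/2\pmod\Lambda$. Both $\Sigma$ and $g\Sigma$ are primitive of square $-4$ and divisibility $2$. By Theorem \ref{thm:eichler} there is $g'\in\Mon(Y)$ with $g'g\Sigma=\Sigma$. Then $g'g\in\Mon(Y)$ by Lemma \ref{lem:stabiliser}, and so $g\in\Mon(Y)$.
\end{proof}

\begin{lemma}\label{lem:orbits}
Every primitive isotropic $v\in\Lambda$ lies in the $O^+(\Lambda)$-orbit of $l_1$ or of $l_2$.
\end{lemma}

\begin{proof}
As $2\Lambda^*\subset\Lambda$, we have $\div v\in\{1,2\}$. If $\div v=1$, Theorem \ref{thm:eichler} sends $v$ to $l_1$.

If $\div v=2$, then $v=u+2x+a\gamma_1+b\gamma_2$ with $u\in U(2)^3$ and $x\in E$. Reducing $v^2=0$ modulo $4$ gives $a\equiv b\pmod2$, so $v$ lies in
\[
K:=U(2)^3\oplus2E\oplus\Z\delta_Y\oplus\Z\Sigma.
\]
Moreover $u$ is not divisible by $2$. Otherwise, reducing $v^2=0$ modulo $8$ would force $a$ and $b$ to be even, and $v$ would not be primitive.

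Consider the even lattice $L:=K(\frac12)\cong U^3\oplus E(2)\oplus\langle-2\rangle^2$. In $L$ the vector $v$ is primitive, and its divisibility is odd because $u\notin2U^3$. Since $2L^*\subset L$, this divisibility is $1$. The same holds for $l_2$, so by Theorem \ref{thm:eichler} a product of transvections of $L$ sends $v$ to $l_2$. These act trivially on $L^*/L$, and $L\subset\Lambda\subset L^*$ as groups because $(K,\Lambda)\subset2\Z$. So they preserve $\Lambda$ and lie in $O^+(\Lambda)$.
\end{proof}

\subsection{The classification and its consequences}\label{sec:final}

\begin{thm}\label{thm:main}
Lagrangian fibrations on Nikulin-type orbifolds form exactly two deformation families. More precisely, for such a fibration $\phi\colon Z\to B$ one of the following holds:
\begin{itemize}
\item $\div l_\phi=1$, and $\phi$ deforms to $\phi_1$, which is induced by the invariant fibration $\psi_1$;
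\item $\div l_\phi=2$, and $\phi$ deforms to $\phi_2$, which is induced by the anti-invariant fibration $\psi_2$.
\end{itemize}
\end{thm}

\begin{proof}
Choose a parallel transport operator $P\colon\Lambda\to H^2(Z,\Z)$. By Lemma \ref{lem:orbits} and Proposition \ref{prop:monodromy}, after composing $P$ with a monodromy operator of $Y$ we may assume that $P(l_i)=l_\phi$ for some $i$. By Lemma \ref{lem:classes}, $i=\div l_\phi$. Theorem \ref{thm:deformation} gives a fibration on $Z$ with class $l_\phi$ which is deformation equivalent to $\phi_i$. A fibration is determined by its class, so this fibration is $\phi$.

In a family of lagrangian fibrations, a relatively ample class on $\mathcal B$, taken locally over $T$, pulls back to a flat section of the local system of the groups $H^2(\mathcal Z_t,\Z)$. Hence the class of the fibration is flat as well, and its divisibility is constant. So $\phi_1$ and $\phi_2$ are not deformation equivalent.
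\end{proof}

The two families do not depend on our choice of examples.

\begin{cor}
The base of $\phi$ is $\PP^2$ if $\div l_\phi=1$ and $\PP(1,1,2)$ if $\div l_\phi=2$. All invariant fibrations induce members of the first family, and all anti-invariant fibrations induce members of the second.
\end{cor}

\begin{proof}
The fibration produced by Theorem \ref{thm:deformation} in the proof above has the same base as $\phi_i$. The second assertion follows by comparing with the bases listed in Section \ref{sec:examples}.
\end{proof}

As in \cite{NanniLag}, we also obtain the SYZ conjecture for this deformation type.

\begin{cor}
On a Nikulin-type orbifold, every non-zero integral $(1,1)$-class which is nef and isotropic is a positive multiple of the class of a lagrangian fibration.
\end{cor}

\begin{proof}
We may assume that the class is primitive. By Lemma \ref{lem:orbits} and Proposition \ref{prop:monodromy} it is a parallel transport of $l_1$ or $l_2$, so Theorem \ref{thm:deformation} applies.
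\end{proof}

\end{document}
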